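\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact Geometric Entanglement of the XYZ Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geometric entanglement of the ground state of the periodic spin-1/2 XYZ chain at all non-critical values of its three couplings. We prove that a N\'eel state is a closest product state at every even size $N$. Away from criticality we prove that its squared overlap with the ground state is $(\frac12+o(1))e^{-\alpha N}$, with $\alpha$ an explicit series. The entanglement density is largest at the Heisenberg point. It has a cusp across the entire critical line of the XXZ chain, and we find the shape of this cusp exactly.
\end{abstract}
\maketitle

The distance from a ground state to the nearest product state, known as the geometric entanglement (GE)~\cite{WG}, is a global probe of quantum phase transitions. Zhang, Wei and Laflamme measured its NMR analog in a four-spin XXZ ring~\cite{ZWL}. They saw a jump at the ferromagnetic point and a cusp at the Kosterlitz-Thouless (KT) point, as Or\'us and Wei had found numerically in longer chains~\cite{OW}. Two things make the GE of a long interacting chain hard to obtain exactly. One must optimize over all product states, and one must then evaluate an exponentially small overlap.

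Exact results have so far relied on free fermions or on a conserved magnetization. The XY chain was solved with a uniform Ansatz for the closest product state~\cite{XY}. For the XXZ chain, the closest product states were identified numerically~\cite{OW}, and the constant term of the critical GE was obtained from conformal field theory~\cite{SMA}. Brockmann and St\'ephan derived the asymptotics of the XXZ N\'eel overlap from the Bethe Ansatz~\cite{BS}. For the XYZ chain, Qian recently gave finite-size determinant formulas for overlaps~\cite{Qian}. The related surface free energy of the eight-vertex model was studied by Batchelor and Zhou with the inversion method, which assumes analyticity~\cite{BZ}. We know of no formula for the GE of the XYZ chain. In this Letter we derive one, with no Ansatz for the product state and no assumption on Bethe roots or analyticity. The proofs are in the Supplemental Material.

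For a normalized state $|g\rangle$ of $N$ spins, let $\Lambda_{\max}=\max_\Psi|\langle\Psi|g\rangle|$, where $|\Psi\rangle$ runs over normalized product states. The GE is $E_{\log_2}=-\log_2\Lambda_{\max}^2$. We take $|g\rangle$ to be the ground state of
\begin{equation}\label{H}
H=\sum_{i=1}^N\big(J_xX_iX_{i+1}+J_yY_iY_{i+1}+J_zZ_iZ_{i+1}\big),
\end{equation}
with $N$ even and periodic boundary conditions. Single-spin rotations can permute the couplings and reverse the signs of any two, and they preserve the GE. We may therefore assume
\begin{equation}\label{order}
J_z\ge J_x\ge|J_y|,\qquad J_x+J_y>0 .
\end{equation}
The omitted case $J_x+J_y=0$ is a ferromagnet with a product ground state. The chain is critical when $J_z=J_x$. The XXZ chain with anisotropy $\gamma$ has couplings $(1,1,\gamma)$ for $\gamma\ge1$ and $(1,\gamma,1)$ for $-1<\gamma\le1$.

Our first result settles the optimization. \emph{Under (\ref{order}) the ground state is unique, and}
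\begin{equation}\label{closest}
\Lambda_{\max}=|\langle\Psi^*|g\rangle|,\qquad|\Psi^*\rangle=|0101\cdots\rangle .
\end{equation}
\emph{This holds for every even $N$, and on any connected bipartite graph with sublattices of equal size.} In the original axes of the XXZ chain it gives $|{+}{-}{+}{-}\cdots\rangle$ for $|\gamma|<1$ and $|0101\cdots\rangle$ for $\gamma\geq1$. These are the states used in Ref.~\cite{ZWL}.

To state the main result, let $F$ and $\mathbf K$ be the incomplete and complete elliptic integrals of the first kind, and put
\begin{equation}\label{param}
l^2=\frac{J_z^2-J_x^2}{J_z^2-J_y^2},\qquad
\omega=\frac{\pi\mathbf K(l)}{\mathbf K(l')},\qquad
\lambda=\frac{\pi F(\arccos(J_y/J_z),l)}{2\mathbf K(l')},
\end{equation}
where $l'=\sqrt{1-l^2}$. Non-critical couplings correspond to $0<\lambda<\omega\le\infty$. \emph{For all couplings (\ref{order}) with $J_z>J_x$, as $N\to\infty$ through even values,}
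\begin{equation}\label{main}
E_{\log_2}=\frac{\alpha N}{\ln2}+1+o(1),\qquad
\alpha=\sum_{n=1}^\infty\frac{\sinh^2(n\lambda)\,\sinh n(\omega-\lambda)}{n\cosh(n\omega)\cosh(n\lambda)\cosh(2n\lambda)} .
\end{equation}
The XY chain in zero field is the line $\omega=2\lambda$. The gapped XXZ chain is the line $\omega=\infty$, $\cosh\lambda=\gamma$, where the form $\frac12e^{-\alpha N}$ of the squared N\'eel overlap is due to Ref.~\cite{BS}.

Equation (\ref{main}) gives the singularities of the GE. Take the couplings $(1-\epsilon,\gamma,1+\epsilon)$, which cross the critical XXZ line at $\epsilon=0$. Write $\gamma=\cos\mu$ with $0<\mu<\pi$. As $\epsilon\to0$, $\alpha$ tends to
\begin{equation}\label{ac}
\alpha_c(\gamma)=\int_0^\infty\frac{dx}{x}\,\frac{\sinh^2x}{\cosh2x}\Big(\tanh\frac{\pi x}{\mu}-\tanh x\Big),
\end{equation}
and it does so with a cusp:
\begin{equation}\label{cusp}
\alpha_c-\alpha\sim\begin{cases}
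\dfrac{|\epsilon|}{2\gamma(1+\gamma)} & (0<\gamma<1)\\[3mm]
\dfrac{|\epsilon|}{\pi}\ln\dfrac1{|\epsilon|} & (\gamma=0)\\[3mm]
2\Big(\tan\dfrac{\pi\nu}{2}-1\Big)\Big(\dfrac{|\epsilon|}{4(1-\gamma^2)}\Big)^{\nu} & (-1<\gamma<0).
\end{cases}
\end{equation}
Here $\nu=\pi/(2\mu)$ is the correlation-length exponent~\cite{JKM}. For $\gamma\le0$ the slope is infinite, and for $\gamma<0$ the GE displays $\nu$ directly.

The value $\alpha_c$ is obtained by letting $\epsilon\to0$ after $N\to\infty$, and we use it in this sense throughout. We have not proved that the two limits commute. They do at $\gamma=0$, where (\ref{ac}) equals the known XX value $\ln2-2\mathcal G/\pi$, with $\mathcal G$ Catalan's constant~\cite{XY,SMA}.

Over the whole phase diagram the entanglement density peaks at the Heisenberg point. For all non-critical couplings,
\begin{equation}\label{max}
\alpha<\alpha_0=\ln\big[\sqrt{2/\pi}\;\Gamma(3/4)^2\big],
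\end{equation}
which is about $0.2608$ bits per spin. Near the KT point of the XXZ chain,
\begin{equation}\label{KT}
\alpha_c=\alpha_0-\frac{1-\gamma}{12}+O\big((1-\gamma)^2\big)\quad(\gamma<1),\qquad
\alpha=\alpha_0-\frac{\gamma-1}{6}+O\big((\gamma-1)^2\big)\quad(\gamma>1).
\end{equation}
The slope on the right is $-2$ times the slope on the left. This relation holds at every finite size, on every graph covered by (\ref{closest}). Indeed, $\ln|\langle\Psi^*|g\rangle|^2$ is analytic in the couplings near $(1,1,1)$. It is invariant under a common rescaling and under $J_x\leftrightarrow J_y$, so its gradient there is proportional to $(-1,-1,2)$.

In the four-spin ring, $\Lambda_{\max}^2=\frac14(1+\gamma/\sqrt{\gamma^2+8})$ for $\gamma\ge1$~\cite{ZWL}. The slopes per spin of $-\ln\Lambda_{\max}^2$ are then $1/36$ and $-1/18$. The cusp in the simulated system is thus one third as steep as (\ref{KT}). The jump at $\gamma=-1$, by contrast, leaves no trace in the density, since
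\begin{equation}\label{FM}
\alpha_c\sim\Big(\frac1\pi-\frac14\Big)\sqrt{2(1+\gamma)}\qquad(\gamma\to-1^+).
\end{equation}

In conclusion, we have found a closest product state for the XYZ ground state at every even size, and the GE up to a vanishing error in all the gapped phases. The two singularities seen in the XXZ simulation are the end points of a line of cusps whose amplitudes and exponents are given by (\ref{cusp}). A natural next step is to include a magnetic field, which in general destroys both the integrability and the positivity used here.

\appendix
\section*{{\large Supplemental Material}}

\section{Method for finding the closest product state}\label{A}

We use the positivity that underlies the valence-bond and loop representations of antiferromagnets~\cite{loops}. Conjugate $H$ by $Y$ on one sublattice. Up to a phase, $|\Psi^*\rangle$ becomes $|0\cdots0\rangle$. Up to a constant, $H$ becomes $-\sum_{\langle ij\rangle}V_{ij}$, where
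\begin{equation}
V=J_xXX-J_yYY+J_z(ZZ+1)=(J_x+J_y)Q+(J_x-J_y)P+2(J_z-J_x)\Pi .
\end{equation}
Here $P$ is the swap, $\Pi=|00\rangle\langle00|+|11\rangle\langle11|$ and $Q=(|00\rangle+|11\rangle)(\langle00|+\langle11|)$. All three coefficients are non-negative. Let $\mathcal X=\prod_iX_i$ and $\mathcal Z=\prod_iZ_i$. They commute with $H$ and with each other.

For $J_x=J_y$ the ground state is unique and has zero magnetization in the original axes (Theorem 2.4 of Ref.~\cite{Tasaki}). Now let $J_x>|J_y|$. In the $Z$ basis the off-diagonal entries $J_x\pm J_y$ of $V$ are positive, and they connect all configurations with the same $\mathcal Z$. By the Perron-Frobenius theorem each sector $\mathcal Z=\pm1$ has a unique lowest state. It is positive on that sector and therefore has $\mathcal X=1$. In the $X$ basis the off-diagonal entries are $J_z\pm J_y>0$. So the sector $\mathcal X=1$ has a unique lowest state, and it has $\mathcal Z=1$. The ground state is therefore unique. In both cases $|g\rangle$ has non-negative entries, $\mathcal X|g\rangle=|g\rangle$ and $\langle0\cdots0|g\rangle>0$.

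For a partition $\pi$ of the sites into blocks of even size, let
\begin{equation}
|\pi\rangle=\bigotimes_{B\in\pi}\big(|0\cdots0\rangle_B+|1\cdots1\rangle_B\big).
\end{equation}
The operator $P_{ij}$ exchanges two sites, and $\Pi_{ij}$ merges their blocks. The operator $Q_{ij}$ merges the blocks and then splits off $\{i,j\}$, with a factor 2 if nothing else remains. Each therefore maps $|\pi\rangle$ to a positive multiple of some $|\pi'\rangle$. It follows that
\[
|\psi_s\rangle=e^{s\sum V_{ij}}\big(|0\cdots0\rangle+|1\cdots1\rangle\big)=\sum_\pi w_\pi|\pi\rangle,\qquad w_\pi\ge0\quad(s\ge0).
\]
Let $|\Psi\rangle=\bigotimes_i(x_i|0\rangle+x_i'|1\rangle)$ be normalized. Every block has at least two sites, so $\prod_B|x_i|+\prod_B|x_i'|\le1$ by the Cauchy-Schwarz inequality. Hence
\[
|\langle\Psi|\psi_s\rangle|\le\sum_\pi w_\pi=\langle0\cdots0|\psi_s\rangle .
\]
Normalizing and letting $s\to\infty$ proves (\ref{closest}).

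\section{Method for relating the overlap to an open chain}\label{B}

From now on $J_z>J_x$. We conjugate once more, by $X$ on one sublattice. The Hamiltonian becomes $H'=\sum(J_zZZ-J_xXX-J_yYY)$. Its ground state $|g\rangle$ is still non-negative, with $\mathcal X=1$. We write $|y\rangle=|0101\cdots\rangle$ and $|\bar y\rangle=\mathcal X|y\rangle$.

Put $q=e^{-2\omega}$ and
\begin{equation}
S(u)=2\sinh u\prod_{n\ge1}(1-q^{2n}e^{2u})(1-q^{2n}e^{-2u}),\quad
C(u)=\prod_{n\ge1}(1-q^{2n-1}e^{2u})(1-q^{2n-1}e^{-2u}),\quad h=SC .
\end{equation}
Baxter's eight-vertex matrix~\cite{Baxter} is
\begin{equation}
R(u)=\begin{pmatrix}a&0&0&d\\0&b&c&0\\0&c&b&0\\d&0&0&a\end{pmatrix},\qquad
\begin{aligned}
a&=C(\lambda)C(u)S(\lambda-u), & b&=C(\lambda)S(u)C(\lambda-u),\\
c&=S(\lambda)C(u)C(\lambda-u), & d&=q^{1/2}S(\lambda)S(u)S(\lambda-u).
\end{aligned}
\end{equation}
We write $\check R=PR$. The matrix $R$ satisfies the Yang-Baxter equation $R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v)$. It also satisfies $R=R^T=PRP$, $R(0)\propto P$, and
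\begin{align}
R(u)R(-u)&=\rho(u)\equiv C(0)^2h(\lambda+u)h(\lambda-u), & R(u)^{t_1}&=X_1R(\lambda-u)X_1,\label{R1}\\
R(u+i\pi)&=-Z_1R(u)Z_1, & R(u+\omega)&=e^{2u+\omega-\lambda}\,Y_1R(u)Y_1 ,\label{R2}
\end{align}
where $t_1$ is the partial transpose.

Let $U_0=R_{0n}\cdots R_{01}$ and $\hat U_0=R_{01}\cdots R_{0n}$ on $n$ sites. For $n=N$ the matrices $T(u)=\Tr_0U_0(u)$ commute with each other and with $\mathcal X$. By (\ref{R1}), $T(u)^T=T(\lambda-u)$.

Let $k$ be the elliptic modulus with nome $q$, and let $s=q^{1/4}k^{-1/2}S(\lambda)/C(\lambda)$. The logarithmic derivative of $T$ at $u=0$ is, up to constants, $H'$ with
\[
J_x:J_y:J_z=(1+ks^2):(1-ks^2):\sqrt{(1+s^2)(1+k^2s^2)} .
\]
Landen's transformation $l=(1-k)/(1+k)$ turns this relation into (\ref{param})~\cite{Baxter}. Being nondegenerate, $|g\rangle$ is an eigenvector of every $T(u)$.

For the boundary we take
\begin{equation}
K(u)={\rm diag}(K_+,K_-),\qquad K_\pm(u)=S(\xi\pm u)\,C(\xi\mp u),\qquad\xi=\lambda/2 .
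\end{equation}
Both $K$ and $\bar K=XKX$ solve the reflection equation~\cite{Kmat}
\begin{equation}\label{RE}
R(u-v)K_1(u)R(u+v)K_2(v)=K_2(v)R(u+v)K_1(u)R(u-v).
\end{equation}
Both satisfy $K(u)K(-u)=\rho_K(u)\equiv h(\xi+u)h(\xi-u)$. With $|K(u)\rangle=K_+|01\rangle+K_-|10\rangle$, both also satisfy
\begin{equation}\label{bc}
\check R(2u-\lambda)|K(u)\rangle=\chi(u)|K(\lambda-u)\rangle,\qquad\chi(u)=C(0)\,C(2u-2\lambda)\,S(2u).
\end{equation}
To check (\ref{bc}), treat $\xi$ as a variable. All terms lie in one two-dimensional space of theta functions of $\xi$, and the two sides agree at $\xi=\pm u$.

On an even number $L$ of sites, define Sklyanin's double-row matrix
\begin{equation}
t(u)=\Tr_0\,K_0(\lambda-u)\,U_0(u)K_0(u)\hat U_0(u).
\end{equation}
Define $\bar t(u)$ in the same way, with $\bar K(\lambda-u)$ in place of $K(\lambda-u)$. Each is a commuting family~\cite{Sklyanin}, and $t^T=t$ because $U^T=\hat U$. By (\ref{R1}),
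\begin{equation}\label{two}
t(u)=\langle K(\lambda-u)|\,U_1(u)U_2(\lambda-u)\,|K(u)\rangle ,
\end{equation}
where the bra is the transpose of the ket. Use (\ref{bc}) to extract $\check R(2u-\lambda)$ from the bra, and move it to the ket with the Yang-Baxter equation. This gives $t(u)=t(\lambda-u)$. The same statements hold for $\bar t$.

Thus $T$, $t$ and $\bar t$ are commuting families of normal matrices, with period $i\pi$ in $u$. Every joint eigenvalue $\tau(u)$ is entire and obeys
\begin{equation}\label{sym}
\tau(\lambda-\bar u)=\overline{\tau(u)} .
\end{equation}

At $u=\lambda/2$ we have $K={\rm diag}(\kappa_0,0)$, with $\kappa_0=S(\lambda)C(0)$. Then (\ref{two}) shows that a power of $t$ builds a cylinder with N\'eel states at its two ends. Reading this cylinder in both directions, as in Ref.~\cite{PPV}, gives
\begin{equation}\label{cyl}
\langle y|T^L|y\rangle=\kappa_0^{-N}\Tr t^{N/2},\qquad
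\langle\bar y|T^L|y\rangle=\kappa_0^{-N}\Tr\bar t^{\,N/2}\qquad(u=\lambda/2).
\end{equation}
At this point $T$ is symmetric with non-negative entries. The matrix $t$ is positive semidefinite, since it equals $\kappa_0^2U_{00}U_{00}^T$ with $U_{00}={}_0\langle0|U_0|0\rangle_0$.

\section{Method for controlling the inversion relation}\label{C}

The inversion method~\cite{inv,BZ} discards a remainder in the fusion identity~\cite{MN}. Here we bound that remainder. Let $\Gamma$ be the path that starts at the given couplings, raises $\omega$ to $\infty$ at fixed $\lambda$, and then raises $\lambda$ to $\infty$.

\emph{There are constants $A$ and $r<1$ such that, everywhere on $\Gamma$, for all large $N$ and $L$ and all imaginary $u$,}
\begin{equation}\label{inv}
\big\|\rho^{-N}\,TT^\dagger-1\big\|\le Ar^N,\qquad
\big\|\beta^{-1}\rho^{-2L}\,tt^\dagger-1\big\|\le Ar^L ,
\end{equation}
\emph{and likewise for $\bar t$, where}
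\begin{equation}\label{beta}
\beta(u)=\frac{C(2u)^2\,S(2\lambda+2u)S(2\lambda-2u)\,\rho_K(u)^2}{h(\lambda+2u)\,h(\lambda-2u)} .
\end{equation}
Both $\rho$ and $\beta$ are strictly positive for imaginary $u$.

\emph{Fusion.} Let $e=|01\rangle+|10\rangle$, let $\mathcal V=\mathbb C^4/\mathbb Ce$, and let $W_j=R_{1j}(u)R_{2j}(u+\lambda)$. By (\ref{R1}),
\[
W_je=R_{1j}(u)R_{1j}(-u)e=\rho(u)e .
\]
So $W_j/\rho(u)$ induces an operator $M_j(u)$ on $\mathcal V\otimes\mathbb C^2$. Since $R(\lambda)\propto ee^T$, the matrix $W_j(0)\propto R_{12}(\lambda)P_{1j}$ has its range in $e\otimes\mathbb C^2$. Hence $M_j(0)=0$. Taking the trace of a block triangular product gives
\begin{equation}\label{fus1}
T(u)T(u+\lambda)=\rho(u)^N\big[1+\mathcal R(u)\big],\qquad\mathcal R=\Tr_{\mathcal V}M_N\cdots M_1 .
\end{equation}

For the open chain, let $\mathcal U=UK\hat U$. Inserting $R^{t_1}(2\lambda-w)R^{t_1}(w)=\rho(\lambda-w)$, with $w=u+v$, gives Sklyanin's identity~\cite{Sklyanin}
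\[
\rho(\lambda-w)\,t(u)t(v)=\Tr_{12}K_2(\lambda-v)R_{12}(2\lambda-w)K_1(\lambda-u)\;\mathcal U_1(u)R_{12}(w)\mathcal U_2(v).
\]
The Yang-Baxter equation gives $\hat U_1(u)R_{12}(w)U_2(v)=U_2(v)R_{12}(w)\hat U_1(u)$. For $v=u+\lambda$ the trace therefore becomes
\[
\Tr_{12}\mathcal K^+W_L\cdots W_1\,\mathcal K\,W_1\cdots W_L ,
\]
where $\mathcal K(u)=K_1(u)R(2u+\lambda)K_2(u+\lambda)$ and $\mathcal K^+(u)=P\mathcal K(-u)P$. By (\ref{bc}), $\mathcal K(u)e=D(u)e$ with $D(u)=\chi(u+\lambda)\rho_K(u)$. Thus
\begin{equation}\label{fus2}
\rho(2u)\,t(u)t(u+\lambda)=\rho(u)^{2L}\big[D(u)D(-u)+\mathcal R(u)\big],\qquad
\mathcal R=\Tr_{\mathcal V}\mathcal K^+M_L\cdots M_1\,\mathcal K\,M_1\cdots M_L .
\end{equation}
Note that $D(u)D(-u)/\rho(2u)=\beta(u)$. For $\bar t$, one replaces $K$ by $\bar K$ in $\mathcal K^+$, which does not change $D$.

Put $\delta=\min(\lambda,\omega-\lambda)$. In both (\ref{fus1}) and (\ref{fus2}), $\mathcal R$ is holomorphic for $|{\rm Re}\,u|\le\delta/2$ and has period $i\pi$. The left sides show that $\mathcal R(-u)=\mathcal R(u)^T$. Because $M_j(0)=0$, $\mathcal R$ vanishes at $u=0$ to order at least $n$, where $n=N$ or $n=2L$ respectively.

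\emph{Bound on the edges of the strip.} Assume first that $\lambda\ne\omega/2$. Set
\[
G=\check R(-\delta)\quad(\lambda<\omega/2),\qquad G=Y_2\check R(\delta)Y_2\quad(\lambda>\omega/2).
\]
For real $|x|<\delta$ the matrix $\check R(x)$ is real, symmetric and invertible, and it is positive at $x=0$. Hence $G\ge0$. By (\ref{R2}), $G$ is a multiple of a unitary matrix times $R(-\lambda)$. The eigenvalues of $R(-\lambda)$ are $0$, on $e$, together with
\[
-2h(\lambda)C(2\lambda)\qquad\text{and}\qquad S(2\lambda)\big[C(\lambda)^2\pm q^{1/2}S(\lambda)^2\big].
\]
The last three are nonzero when $\lambda\ne\omega/2$. So $G$ defines an inner product on $\mathcal V$.

Let $W^\circ=R_{1j}(u)R_{2j}(-\bar u)$. The Yang-Baxter equation and (\ref{R1}) give
\begin{equation}
W^{\circ\dagger}\,\check R_{12}(2\,{\rm Re}\,u)\,W^\circ=|\rho(u)|^2\,\check R_{12}(2\,{\rm Re}\,u).
\end{equation}
If $\lambda<\omega/2$ and ${\rm Re}\,u=-\delta/2$, then $W_j=W^\circ$. If $\lambda>\omega/2$ and ${\rm Re}\,u=\delta/2$, then $W_j=e^{2i\,{\rm Im}\,u}\,Y_2W^\circ Y_2$ by (\ref{R2}). In either case $M_j$ is unitary for the inner product $G$ on one edge of the strip.

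The $G$-norm of $\mathcal K$ stays bounded even when $G$ is nearly singular. To see this, note that (\ref{RE}) gives $G\mathcal K=\tilde{\mathcal K}G$. Here $\tilde{\mathcal K}$ is unitarily equivalent to the product of the three factors of $\mathcal K$ in reverse order. The $G$-adjoint of $\mathcal K$ is therefore induced by $\tilde{\mathcal K}^\dagger$. So $\|\mathcal K\|_G^2$ is an eigenvalue of $\tilde{\mathcal K}^\dagger\mathcal K$, and $\|\mathcal K\|_G$ is at most the product of the ordinary norms of the three factors. The same holds for $\mathcal K^+$.

A partial trace over $\mathcal V$ increases a norm by a factor of at most 3. Thus $\|\mathcal R\|\le A_0$ on one edge, and then on both edges because $\mathcal R(-u)=\mathcal R(u)^T$. The constant $A_0$ is independent of $N$ and $L$. It is bounded on the first leg of $\Gamma$, and it is $e^{O(\lambda)}$ on the second. By continuity the bound also holds at $\lambda=\omega/2$.

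\emph{Bound on the imaginary axis.} The function $\tan[\pi(u-i\pi j)/(2\delta)]$ has modulus one on both edges and a single zero in the strip, at $i\pi j$. Divide $\mathcal R$ by the $n$th powers of finitely many of these functions and apply the maximum principle to the bounded quotient. For $|\theta|\le\pi/2$ this gives
\begin{equation}
\|\mathcal R(i\theta)\|\le A_0B^n,\qquad B=\prod_{j\ge0}\tanh\frac{\pi^2(2j+1)}{4\delta}<1 .
\end{equation}
On the first leg of $\Gamma$, $B$ stays away from 1. On the second leg $\delta=\lambda$, and a number of factors proportional to $\lambda$ are below $\tanh1$. So $B\le e^{-\eta\lambda}$ for some $\eta>0$, which beats the growth of $A_0$ once $n$ is large. On both legs $D(i\theta)D(-i\theta)$ is bounded away from zero. Finally, $T(i\theta+\lambda)=T(i\theta)^\dagger$ and $t(i\theta+\lambda)=t(i\theta)^\dagger$ by (\ref{sym}). This proves (\ref{inv}).

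\section{Method for finding the leading eigenvalues}\label{D}

Take $N$ and $L$ so large that the bounds in (\ref{inv}) are below $1/2$. Then no joint eigenvalue $\tau(i\theta)$ vanishes, anywhere on $\Gamma$. Let $-m$ be its winding number as $\theta$ runs over $[0,\pi]$. By (\ref{sym}) and the argument principle, $\tau$ has $2m$ zeros per period in the strip $0<{\rm Re}\,u<\lambda$.

The list of integers $m$, with multiplicities, is constant along $\Gamma$. Indeed, when the parameters converge, a subsequence of orthonormal joint eigenbases converges, and the eigenvalues converge uniformly in $\theta$. For $T$ this applies separately in each sector $\mathcal X=\pm1$.

We read off the list at the end of $\Gamma$. There, for imaginary $u$,
\[
R(u)/c\to Pe^{-u(1+ZZ)/2},\qquad e^{-\lambda/2}K(u)\to e^{uZ},\qquad e^{-3\lambda/2}K(\lambda-u)\to e^{-u}|0\rangle\langle0| .
\]
After division by positive scalars, the three families have the following limits.
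\begin{itemize}
\item $T(u)$ tends to the shift times $e^{-2um}$, where $2m$ counts the parallel neighboring spins on the ring.
\item $t(u)$ tends to $e^{-2um}$, where $m$ counts the equal neighbors in the string $(1,\sigma_1,\dots,\sigma_L,0)$.
\item $\bar t(u)$ tends to the same expression, with the string $(1,\sigma_1,\dots,\sigma_L,1)$.
\end{itemize}
Hence, at the given couplings, $T$ has exactly one eigenvalue with $m=0$ in the sector $\mathcal X=1$. Since $L$ is even, $t$ has exactly one such eigenvalue and $\bar t$ has none.

From now on the couplings are fixed, and $\eta$ denotes positive constants. Define
\begin{equation}
\langle f\rangle=\int_{-\infty}^\infty\frac{f(i\theta)\,d\theta}{2\lambda\cosh(\pi\theta/\lambda)} .
\end{equation}
By (\ref{sym}), the Poisson-Jensen formula for the strip reads
\begin{equation}\label{PJ}
\ln|\tau(\lambda/2)|=\big\langle\ln|\tau|^2\big\rangle+\sum_{\text{zeros }u_j}\ln\Big|\tan\frac{\pi(u_j-\lambda/2)}{2\lambda}\Big| .
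\end{equation}
Every term of the sum is negative.

The zeros cannot approach the edges too closely. Let $n=N$ or $2L$ as before. The matrix $R(i\theta)/\rho(i\theta)^{1/2}$ is unitary, so $\|R(u)\|\le\rho(i\theta)^{1/2}(1+O(1/n))$ for $|u-i\theta|\le1/n$. Together with (\ref{inv}), this gives $|\tau(u)|=O(|\tau(i\theta)|)$ in that disc. By Schwarz's lemma, no zero lies within $\eta/n$ of the left edge. The right edge follows from (\ref{sym}). If $m>0$, there is a zero with $|{\rm Im}\,u_j|\le\pi/2$, and it contributes at most $-\eta/n$ to (\ref{PJ}).

Put $\kappa=\exp\langle\ln\rho\rangle$, which is Baxter's partition function per site~\cite{Baxter}, and put $\kappa_b=\exp\langle\ln\beta\rangle$. Equations (\ref{inv}) and (\ref{PJ}) give, at $u=\lambda/2$,
\begin{equation}\label{eig}
\begin{array}{lll}
 & m=0 & m>0\\[1mm]
T: & |\tau|=\kappa^N\big(1+O(r^N)\big) & |\tau|\le\kappa^N(1-\eta/N)\\[1mm]
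t,\ \bar t:\quad & |\tau|=\kappa_b\kappa^{2L}\big(1+O(r^L)\big)\qquad & |\tau|\le\kappa_b\kappa^{2L}(1-\eta/L).
\end{array}
\end{equation}

\section{Method for computing the maximal overlap}\label{E}

All transfer matrices are now taken at $u=\lambda/2$. Let $|y_+\rangle=(|y\rangle+|\bar y\rangle)/\sqrt2$, so that $w=\langle y_+|g\rangle=\sqrt2\,\Lambda_{\max}$ by (\ref{closest}). Define
\begin{equation}\label{adef}
\alpha=\ln\kappa_0-\tfrac12\langle\ln\beta\rangle,\qquad
\Omega_L=\langle y_+|T^L|y_+\rangle=\langle y|T^L|y\rangle+\langle\bar y|T^L|y\rangle .
\end{equation}
We bound $w$ from below with a long cylinder and from above with a short one.

First take $L=N^3$. The second term of $\Omega_L$ is non-negative. In the first term, use (\ref{cyl}) and keep only the eigenvalue of $t\ge0$ with $m=0$. By (\ref{eig}),
\[
\Omega_L\ge\kappa^{NL}e^{-\alpha N}(1-o(1)).
\]
Let $\tau_g$ be the eigenvalue of $T$ on $|g\rangle$. The entries of $T$ and of $|g\rangle-w|y_+\rangle$ are non-negative. Hence $w\,\Omega_L\le\langle y_+|T^L|g\rangle=w\,\tau_g^L$, and so $|\tau_g|\ge\kappa^N(1-O(N^{-2}))$. By (\ref{eig}), $|g\rangle$ is the unique eigenvector with $m=0$ and $\mathcal X=1$. The other eigenvectors in that sector contribute at most $\kappa^{NL}e^{-\eta N^2}$ to $\Omega_L$, while $\tau_g^L=\kappa^{NL}(1+o(1))$. Therefore
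\[
w^2\ge e^{-\alpha N}(1-o(1)).
\]

Next take an even $L\sim N^{1/3}$. Then $T^L\ge0$, and (\ref{cyl}) and (\ref{eig}) give
\[
w^2\tau_g^L\le\Omega_L\le\kappa^{NL}e^{-\alpha N}\Big[\big(1+O(r^L)\big)^{N/2}+2^{L+1}(1-\eta/L)^{N/2}\Big].
\]
The bracket tends to 1, and again $\tau_g^L=\kappa^{NL}(1+o(1))$. The two bounds together give $\Lambda_{\max}^2=(\frac12+o(1))e^{-\alpha N}$.

It remains to evaluate (\ref{adef}). Expanding the logarithms of the products gives
\begin{gather*}
\ln S(z)=z-\sum_{n\ge1}\frac{\cosh2n(\omega-z)}{n\sinh2n\omega},\qquad
\ln C(z)=-\sum_{n\ge1}\frac{\cosh2nz}{n\sinh2n\omega},\\
\ln h(z)=z-\sum_{n\ge1}\frac{\cosh n(\omega-2z)}{n\sinh n\omega}.
\end{gather*}
These hold for $0<{\rm Re}\,z<2\omega$, $|{\rm Re}\,z|<\omega$ and $0<{\rm Re}\,z<\omega$ respectively. Also $\langle e^{2nu}\rangle=1/(2\cosh n\lambda)$. Insert these into (\ref{beta}) and (\ref{adef}). The terms linear in $\lambda$ cancel, and $\alpha=\sum_n\alpha_n/n$. With $x=n\lambda$ and $v=n\omega$,
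\begin{align*}
\alpha_n&=\frac{\cosh(v-2x)\,[\cosh(v-2x)-\cosh v]}{2\sinh v\cosh v\cosh2x}
+\frac{\cosh(v-x)}{\sinh v}\Big[\frac1{\cosh x}-\frac{\cosh(v-x)}{\cosh v}\Big]\\
&=\frac{\sinh x\,\sinh(v-x)}{\sinh v\cosh v}\Big[\frac{\cosh(v-x)}{\cosh x}-\frac{\cosh(v-2x)}{\cosh2x}\Big].
\end{align*}
The last bracket equals $\sinh v\,(\tanh2x-\tanh x)=\sinh v\sinh x/(\cosh x\cosh2x)$. This proves (\ref{main}). The case $\omega=\infty$ is the limit $q\to0$ of the same computation.

\section{Method for extracting the singularities}\label{F}

\emph{The critical line.} The GE is even in $\epsilon$, so take $\epsilon>0$. Put $p=\lambda/\omega$ and $\tilde q=e^{-\pi^2/\omega}$. Expanding (\ref{param}) in powers of $l^2=4\epsilon/((1+\epsilon)^2-\gamma^2)$ gives
\[
\tilde q=\frac{\epsilon}{4(1-\gamma^2)}+O(\epsilon^2),\qquad p=\frac\mu\pi+O(\epsilon^2).
\]
The first-order term of $p$ cancels. Equation (\ref{main}) reads $\alpha=\omega\sum_{n\ge1}f(n\omega)$, where
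\[
f(x)=\frac{\sinh^2(px)\,\sinh((1-p)x)}{x\cosh x\,\cosh(px)\cosh(2px)} .
\]
This function is even, vanishes at 0 and decays exponentially. Poisson summation gives
\[
\alpha=\int_0^\infty f\,dx+\sum_{j\ge1}\int_{-\infty}^\infty f(x)\,e^{2\pi ijx/\omega}\,dx .
\]
The first integral is (\ref{ac}) up to $O(\epsilon^2)$. In the others we shift the contour upward, past the nearest pole.

For $p<1/2$ the nearest pole is $x=i\pi/2$. For $p>1/2$ it is $x=i\pi/(4p)$. The $j=1$ contributions of these poles are, respectively,
\[
-\frac{4\sin^2(\pi p/2)}{\cos\pi p}\,\tilde q\qquad\text{and}\qquad
2\Big(1-\tan\frac\pi{4p}\Big)\tilde q^{\,1/(2p)} .
\]
In each case the remainder is a higher power of $\tilde q$. For $\gamma=0$ we have $p=1/2$ exactly. The two poles then merge and give $\frac4\pi\tilde q\ln\tilde q+O(\tilde q)$. This proves (\ref{cusp}).

As $p\to1$, $f/(1-p)$ tends to $\tanh^2x/\cosh2x$, whose integral over $(0,\infty)$ is $1-\pi/4$. This proves (\ref{FM}).

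At $\gamma=0$ the integrand of (\ref{ac}) is $x^{-1}[\tanh2x-\tanh x-\sinh2x/(2\cosh^22x)]$. Its integral is $\ln2-2\mathcal G/\pi$.

\emph{The maximum.} Each term of (\ref{main}) increases with $\omega$, so it suffices to treat $\omega=\infty$. There $\alpha_n=z(1-z)^3/(1-z^4)$ with $z=e^{-2n\lambda}$. Summing over $n$ gives
\[
\alpha=\sum_{j\ge0}\big[\phi(4j+4)-3\phi(4j+3)+3\phi(4j+2)-\phi(4j+1)\big],\qquad\phi(x)=\ln(1-e^{-2\lambda x}).
\]
Each bracket is a third difference, and hence an average of $\phi'''(x)=2\lambda^3\cosh(\lambda x)/\sinh^3(\lambda x)$. Lazarevi\'c's inequality $\cosh x<(\sinh x/x)^3$ shows that $\phi'''<2/x^3$, which is the limit as $\lambda\to0$. So $\alpha$ is smaller than, and converges to, the same sum with $\phi=\ln$. That sum equals $\ln[\Gamma(\frac14)\Gamma(\frac34)^3/\Gamma(\frac12)^3]=\alpha_0$. This proves (\ref{max}).

\emph{The KT point.} For $\gamma=\cosh\lambda>1$ we have $\alpha=\lambda\sum_{n\ge1}f_0(n\lambda)$, where
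\[
f_0(x)=\frac{e^{-x}\sinh^2x}{x\cosh x\cosh2x}=x+O(x^2).
\]
The Euler-Maclaurin formula gives $\alpha=\alpha_0-\lambda^2/12+O(\lambda^4)$, with $\alpha_0=\int_0^\infty f_0\,dx$. For $\gamma=\cos\mu<1$, (\ref{ac}) gives
\[
\alpha_0-\alpha_c=\int_0^\infty\frac{dx}{x}\,\frac{\sinh^2x}{\cosh2x}\Big(1-\tanh\frac{\pi x}{\mu}\Big)=\frac{\mu^2}{24}+O(\mu^4).
\]
These two expansions are (\ref{KT}).

\end{document}
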